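# The two-sided analogues of $\mathrm{ATR}_0$ in the Weihrauch lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara, Marcone and Pauly compared the two-sided forms of open determinacy and of the perfect tree theorem with total closed choice up to finite parallelization, and asked how these problems are related exactly. We determine all Weihrauch reductions between them and their finite powers. Open determinacy is equivalent to the perfect tree theorem with a modulus of perfectness, and is strictly weaker than the if-then-else problem proposed as its degree. Without the modulus the perfect tree theorem is strictly weaker still, and even its parallelization does not compute total closed choice; this corrects a published claim. The open Ramsey theorem is Weihrauch incomparable with both theorems, yet all three have the same arithmetic Weihrauch degree.

## 1 Introduction

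Theorems that are equivalent in reverse mathematics can have different strengths when read as computational problems. This is especially visible for $\mathrm{ATR}_0$ [Si], several of whose equivalents are disjunctions.

**Theorem** (Open determinacy). Every game on $\mathbb N$ with an open payoff set is won by one of the two players.

**Theorem** (Perfect tree theorem). A tree on $\mathbb N$ with no perfect subtree has only countably many paths.

**Theorem** (Open Ramsey theorem). For every open family $P$ of infinite subsets of $\mathbb N$ there is an infinite set whose infinite subsets all lie in $P$ or all lie outside $P$.

Kihara, Marcone and Pauly [KMP] showed that, for the first two theorems, a promise about which alternative holds leads to unique choice $\mathsf{UC}$ or to closed choice $\mathsf C$ on Baire space. The *two-sided* problems $\mathsf{Det}$ and $\mathsf{PTT}_2$ come with no promise: one returns a candidate witness for each alternative, and one of the two must be correct. Both lie below an if-then-else combination $\mathsf{ITE}$ of $\mathsf C$ and $\mathsf{UC}$. The classification stated in [KMP, Corollary 8.3] is
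$$\mathsf{PTT}_2^*\equiv_{\mathrm W}\mathsf{Det}^*\equiv_{\mathrm W}\mathsf{TC}^*,$$
where $\mathsf{TC}$ is the total continuation of $\mathsf C$.

Questions 9.1–9.3 of [KMP] ask whether $\mathsf{Det}\equiv_{\mathrm W}\mathsf{ITE}$, whether $\mathsf{PTT}_2\equiv_{\mathrm W}\mathsf{ITE}$, and how $\mathsf{Det}$ and $\mathsf{PTT}_2$ compare. Other questions from that paper were settled in [AK, Go], but to our knowledge these three have remained open; the last is restated in [Pa]. Two later results are close to ours. Brattka and Gherardi [BG] placed the completion $\overline{\mathsf C}$ strictly between $\mathsf C$ and $\mathsf{TC}$. Marcone and Valenti [MV] studied the two-sided open Ramsey theorem $\mathsf{RT}$, proved $\mathsf{RT}\nleq_{\mathrm W}\mathsf{TC}$, and left open whether $\mathsf C\le_{\mathrm W}\mathsf{RT}$.

Our first result removes the finite parallelization. Let $\mathsf{PTT}_2^+$ be the version of $\mathsf{PTT}_2$ in which the subtree comes with a modulus of perfectness. Let $\mathsf{OT}$ ("one or two") ask for the point of a closed set if it has exactly one, and for two distinct points if it has more.

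**Theorem 1.1.** $\mathsf{Det}\equiv_{\mathrm W}\mathsf{PTT}_2^+\equiv_{\mathrm W}\mathsf{OT}$.

The second result describes all finite powers. Here $\mathsf{wPTT}_2$ is the variant of $\mathsf{PTT}_2$ with weak lists.

**Theorem 1.2.** For every $n\ge1$,
$$\mathsf{TC}^n<_{\mathrm W}\mathsf{Det}^n<_{\mathrm W}\mathsf{ITE}^n<_{\mathrm W}\mathsf{TC}^n\times\mathsf C<_{\mathrm W}\mathsf{TC}^{n+1},$$
$$\overline{\mathsf C}^{\,n}<_{\mathrm W}\mathsf{wPTT}_2^n<_{\mathrm W}\mathsf{PTT}_2^n<_{\mathrm W}\overline{\mathsf C}^{\,n}\times\mathsf C<_{\mathrm W}\overline{\mathsf C}^{\,n+1},$$
and
$$\overline{\mathsf C}^{\,n}\le_{\mathrm W}\mathsf{TC}^n,\qquad \mathsf{PTT}_2^n\le_{\mathrm W}\mathsf{Det}^n,\qquad \overline{\mathsf C}^{\,n}\times\mathsf C\le_{\mathrm W}\mathsf{TC}^n\times\mathsf C.$$
Every reduction between two of these problems, with any exponents, follows from the displayed ones by transitivity.

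In particular $\mathsf{PTT}_2<_{\mathrm W}\mathsf{Det}<_{\mathrm W}\mathsf{ITE}$, which answers all three questions. Theorem 1.2 also shows that the classification quoted above is correct for $\mathsf{PTT}_2^+$ but not for $\mathsf{PTT}_2$ as defined in [KMP]. Section 4 locates the gap.

The third result adds the Ramsey theorem. Write $\le^{\mathrm a}_{\mathrm W}$ for arithmetic Weihrauch reducibility.

**Theorem 1.3.**
1. $\mathsf{RT}$, $\mathsf{Det}$, $\mathsf{PTT}_2$ and $\mathsf{wPTT}_2$ are all $\equiv^{\mathrm a}_{\mathrm W}\mathsf{OT}$.
2. $\mathsf C\nleq_{\mathrm W}\widehat{\mathsf{RT}}$. Hence no problem in Theorem 1.2 reduces to a power of $\mathsf{RT}$.
3. If $g$ is a problem in Theorem 1.2, then $\mathsf{RT}^n\le_{\mathrm W}g$ if and only if $\mathsf{TC}^n\times\mathsf C\le_{\mathrm W}g$.

**Structure of the paper.** Section 2 fixes definitions. Section 3 proves Theorem 1.1, and Section 4 treats the perfect tree theorem without a modulus. Section 5 proves a counting lemma and completes Theorem 1.2. Section 6 proves Theorem 1.3. Section 7 lists some remaining questions.

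## 2 Background on represented spaces and Weihrauch degrees

### 2.1 Representations and reductions

We follow [BGP, KMP]. Trees are nonempty and are named by their characteristic functions. We write $[T]$ for the set of paths of $T$, and $\operatorname{rk}(t)$ for the rank of a node in a well-founded tree.

An open set is named by an enumeration, with pauses allowed, of basic open sets. A closed set is named by a name of its complement. Thus a partial computable map into open or closed sets extends to a total one. Strategies are coded so that every point of $\mathbb N^{\mathbb N}$ is a strategy. Player 1 moves first and wins the plays in the open set.

We have $f\le_{\mathrm W}g$ if there are computable $H,K$ such that, for each name $p$ of an $f$-instance, $H(p)$ names a $g$-instance, and $K(p,s)$ solves $p$ whenever $s$ solves $H(p)$. Allowing arithmetical $H,K$ gives $\le^{\mathrm a}_{\mathrm W}$. We write $f^n$, $f^*$ and $\widehat f$ for $n$, finitely many and countably many parallel copies of $f$.

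### 2.2 The problems

A *list* of a countable set $A$ is a sequence $d\langle p_0,p_1,\dots\rangle$ such that either $d=0$ and the $p_i$ enumerate $A$ without repetition, or $d=|A|+1$ and $A=\{p_i:i<d-1\}$. A *weak list* is a sequence $\langle b_0p_0,b_1p_1,\dots\rangle$ with $A=\{p_i:b_i\ne0\}$. A *modulus* for a perfect tree assigns to each node two incompatible extensions in the tree.

**Definition 2.1.** All closed sets below are subsets of $\mathbb N^{\mathbb N}$.

- $\mathsf C$ finds a point of a nonempty closed set, and $\mathsf{UC}$ is its restriction to singletons.
- $\mathsf{TC}$ maps a closed set $A$ to some $x\in\mathbb N^{\mathbb N}$, with $x\in A$ if $A\neq\emptyset$.
- $\overline{\mathsf C}$ maps a closed set $A$ to some $r\in\mathbb N^{\mathbb N}$, with $r-1\in A$ if $A\ne\emptyset$. Here $r-1$ is obtained by deleting the zeros of $r$ and subtracting $1$ from the other entries. This is equivalent to the completion of $\mathsf C$ in [BG].
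- $\mathsf{Det}$ maps an open game to strategies $(\sigma,\tau)$ for the two players, one of which is winning.
- $\mathsf{PTT}_2$ maps a tree $T$ to a pair $(T',\ell)$, with $T'$ a tree, such that $T'$ is a perfect subtree of $T$ or $\ell$ is a list of $[T]$. In $\mathsf{wPTT}_2$ weak lists replace lists. In $\mathsf{PTT}_2^+$ the output has a third component, which in the first alternative must be a modulus for $T'$.
- $\mathsf{ITE}$ takes a tree $b$ and closed sets $A,B$, where $A\ne\emptyset$ if $b$ is ill-founded and $B$ is a singleton if $b$ is well-founded. It returns $(x,y)$, with $x\in A$ in the first case and $y\in B$ in the second.
- $\mathsf{RT}$ maps an open $P\subseteq[\mathbb N]^{\mathbb N}$ to a *homogeneous* set. This is an infinite set $X$ that either *lands* in $P$, meaning $[X]^{\mathbb N}\subseteq P$, or *avoids* $P$, meaning $[X]^{\mathbb N}\cap P=\emptyset$.

In [KMP], $\mathsf{Det}$ is called $\mathsf{Det}_{\boldsymbol\Sigma}$, and $\mathsf{ITE}$ is $[\textsf{if }\mathbb S_{\boldsymbol\Sigma^1_1}\textsf{ then }\mathsf C\textsf{ else }\mathsf{UC}]$. Recall that $\mathsf C\times\mathsf C\equiv_{\mathrm W}\mathsf C$, and that $\mathsf C$ finds points in nonempty $\boldsymbol\Sigma^1_1$ sets.

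**Observation 2.2.** Let $A_p$ be a closed set computed from $p$, and let $F$ be computable and defined at $(p,w)$ whenever $w\in A_p$. Then some total computable function agrees with $F$ on these pairs.

Indeed, run $F$ until $w$ is seen to leave $A_p$, and then output zeros. If the output must be a tree, follow this by a computable retraction onto the names of trees.

### 2.3 Classical facts

Besides the theorems of Lusin and Souslin on analytic sets [Ke], we use the following.

- **(F1)** An analytic set of trees containing well-founded trees of arbitrarily large countable rank contains an ill-founded tree. In particular, well-foundedness is not analytic [Ke].
- **(F2)** The point of a $\Pi^0_1(z)$ singleton is hyperarithmetical in $z$. Uniformly in $z$ there are a $\Pi^0_1(z)$ singleton whose point is not $z$-computable, and a nonempty $\Pi^0_1(z)$ set with no point hyperarithmetical in $z$ [Sa].
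- **(F3)** A coanalytic subset of $\mathbb N^{\mathbb N}\times2^{\mathbb N}$ all of whose sections are nonmeager has a Borel uniformization. This is the Thomason–Hinman basis theorem combined with $\Delta$-uniformization [Mo, §§4D, 4F].
- **(F4)** An open set that no infinite set avoids has a landing set hyperarithmetical in its name. A clopen set has a homogeneous set hyperarithmetical in its name [So, MV].

## 3 The degree of open determinacy

A *witness* for a closed set $A$ is a triple $\langle k,x_0,x_1\rangle$ with $x_0,x_1\in A$ and $x_0(k)\ne x_1(k)$. The witnesses form a closed set $A^{\ne}$, computable from $A$.

**Definition 3.1.** $\mathsf{OT}$ maps a closed set $A$ to a pair $(y,w)$ such that $y\in A$ if $|A|=1$, and $w\in A^{\ne}$ if $|A|\ge2$.

We prove Theorem 1.1 by reducing in both directions to $\mathsf{OT}$.

**Lemma 3.2.** $\mathsf{OT}\le_{\mathrm W}\mathsf{Det}$ and $\mathsf{OT}\le_{\mathrm W}\mathsf{PTT}_2^+$.

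*Proof.* Given $A$, consider the following game, padded with dummy moves. Player 2 plays $n$, Player 1 plays $u\in\mathbb N^n$, and Player 2 plays $x\in\mathbb N^{\mathbb N}$ digit by digit. Player 2 wins iff $x\in A$ and $x{\restriction}n\ne u$.

If $A=\{y\}$, then Player 1 wins, and a winning strategy must answer each $n$ with $y{\restriction}n$. If $|A|\ge2$, then Player 2 wins. Let a winning strategy choose $n$, and let it answer $0^n$ with $x_0$ and $x_0{\restriction}n$ with $x_1$. Then $x_0,x_1\in A$ differ below $n$. Both decodings can be made total.

For the second reduction take a tree with body $A^{\mathbb N}$. If $A$ is a singleton, the list reveals its point. If $|A|\ge2$, the body is uncountable, so we receive a perfect subtree with a modulus. This computes two distinct paths, and hence a witness for $A$. Being a perfect subtree with a given modulus is a closed condition, so Observation 2.2 applies. ∎

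For the converse we use arithmetical recursion. For a total arithmetical function $\Gamma$ there is a $\Pi^0_1$ relation $R$ such that each $u$ has exactly one $v$ with $R(u,v)$, and $\Gamma(u)$ is the first column of this $v$. To see this, let $v$ also record enough jumps of $u$, together with least witnesses.

Let $\prec$ be a relation on a subset of $\mathbb N$, with both computable from a parameter $p$. A *hierarchy* on $\prec$ is a family $(v_a)$ with $R((p,a,h_{\prec a}),v_a)$ for all $a$. Here $h_b$ is the first column of $v_b$, and $h_{\prec a}$ is the join of the $h_b$ with $b\prec a$. Thus $h_a=\Gamma(p,a,h_{\prec a})$. The hierarchies form a closed set computable from $p$, which is a singleton if $\prec$ is well-founded.

Part 1 of the next lemma is the usual uniqueness argument for hierarchies; compare the two-sided $\mathsf{ATR}$ of Goh [Go].

**Lemma 3.3.**
1. From hierarchies $v,v'$ and an $a$ with $v_a\ne v'_a$ one can compute an infinite descending sequence starting at $a$.
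2. From $p$ one can compute a nonempty closed set $A$ with the following properties. If $\prec$ is well-founded, $A$ is a singleton coding the hierarchy. Otherwise $|A|\ge2$, and every witness for $A$ uniformly computes an infinite descending sequence.

*Proof.* If $v_a\neq v'_a$, uniqueness in $R$ gives $h_{\prec a}\ne h'_{\prec a}$. So a search finds $b\prec a$ with $v_b\ne v'_b$, and we repeat.

For part 2, let $D$ be the closed set of infinite descending sequences. Let $A$ be the disjoint union of $D\times\{0,1\}$ and the set of hierarchies. Given two distinct points of $A$, either one lies in $D\times\{0,1\}$ or part 1 applies. ∎

**Lemma 3.4.** Let an open game be computed from $p$, and let $F$ be total and arithmetical. From $p$ one can compute a nonempty closed set $A_p$ such that:

- if Player 1 wins, $A_p$ is a singleton, and a fixed projection of its point is $F(p,\sigma)$ for some winning strategy $\sigma$;
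- if Player 2 wins, $|A_p|\ge2$, and every witness for $A_p$ uniformly computes a winning strategy for Player 2.

*Proof.* Compute a set $W$ of nonempty positions of even length, closed under extension, that generates the open set. Enumerate the nonempty finite sequences of moves of Player 1 as $s_0,s_1,\dots$, each after its proper prefixes.

Read a string $t$ as prescribing the reply $t(i)$ to $s_i$. Then $t$ *determines* the empty position and, for each $i$ below its length, the position reached when Player 1 plays $s_i$. Let $T$ be the tree of strings that determine no position in $W$. Its paths are the winning strategies of Player 2.

Put
$$D(X)=W\cup\{u:\exists a\,\forall b\ uab\in X\},\qquad U_\alpha=D\Big(\bigcup_{\beta<\alpha}U_\beta\Big).$$
Suppose $T$ is well-founded. We claim that each $t\in T$ determines a position in $U_{\operatorname{rk}(t)+1}$.

Let $t$ be a counterexample of least rank. Let $sa$ be the first sequence it does not answer, and let $u$ be the position it determines for $s$. Since $u\notin U_{\operatorname{rk}(t)+1}$, there is $b$ with $uab\notin U_{\operatorname{rk}(t)}$. Then $tb\in T$, and $tb$ determines no position in $U_{\operatorname{rk}(t)}\supseteq U_{\operatorname{rk}(tb)+1}$. This contradicts minimality. In particular, the empty position lies in $U_{\operatorname{rk}(\emptyset)+1}$.

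The recursion $h_t=D(\bigcup_{tb\in T}h_{tb})$ gives $h_t=U_{\operatorname{rk}(t)}$. Let $\sigma(u)$ be the least $a$ such that
$$\forall b\ \exists t\in T\ (uab\in h_t\wedge u\notin h_t),$$
and let $\sigma(u)=0$ if there is none. Every ordinal $\le\operatorname{rk}(\emptyset)$ is the rank of a node. Hence such an $a$ exists for all $u\in U_{\operatorname{rk}(\emptyset)+1}\setminus W$, and playing it lowers the least $\alpha$ for which the position is in $U_\alpha$. So $\sigma$ is winning.

Now apply Lemma 3.3(2) to the child relation on $T$, with a top element added at which the recursion outputs $F(p,\sigma)$. An infinite descending sequence computes a path of $T$. ∎

*Proof of Theorem 1.1.* Lemma 3.4 with $F(p,\sigma)=\sigma$, together with Observation 2.2, gives $\mathsf{Det}\le_{\mathrm W}\mathsf{OT}$. It remains to show $\mathsf{PTT}_2^+\le_{\mathrm W}\mathsf{OT}$.

Given $T$, use the perfect set game of Davis [Da]. There is a current node, initially the root. Player 2 names two incompatible extensions of it in $T$, and Player 1 selects one as the new current node. Player 1 wins iff Player 2 ever breaks the rule.

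A winning strategy for Player 2 computes nodes $(e_s)_{s\in2^{<\mathbb N}}$ of $T$, where $e_{s0},e_{s1}$ are incompatible extensions of $e_s$. A string $u$ lies in their prefix closure iff $u\sqsubseteq e_s$ for some $s$ of the same length as $u$. So we compute a perfect subtree with a modulus.

Let $\sigma$ be winning for Player 1. Let $q$ be a legal position consistent with $\sigma$, with current node $v$ and Player 2 to move. Let $S_q$ consist of the extensions of $v$ in $T$ that $\sigma$ selects in reply to no legal move at $q$. Then $S_q$ is a chain, since two incompatible members would form a legal move.

For each $x\in[T]$, some $S_q$ contains all sufficiently long prefixes of $x$. Otherwise Player 2 could steer the play along $x$ forever. Therefore
$$[T]=\Big\{\bigcup S_q:S_q\text{ is infinite}\Big\},$$
and a list of $[T]$ is given by a total arithmetical function $F(T,\sigma)$. Apply Lemma 3.4 and Observation 2.2 with this $F$. ∎

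The proof also gives the following.

**Corollary 3.5.** From an open game (respectively, a tree) one can compute a nonempty closed set with the following property. If Player 1 wins (respectively, the tree has countably many paths), the set is a singleton, and a fixed projection of its point is a winning strategy (respectively, a list of the paths).

We also recover three reductions from [KMP]:
$$\mathsf{TC}\le_{\mathrm W}\mathsf{Det}\le_{\mathrm W}\mathsf{ITE}\le_{\mathrm W}\mathsf{TC}\times\mathsf C.\tag{1}$$
For the first, apply $\mathsf{OT}$ to $A\times\{0,1\}$. For the second, give $\mathsf{ITE}$ a tree for $A_p^{\ne}$ and the sets $A_p^{\ne},A_p$. For the third, give $A$ to $\mathsf{TC}$, and give $\mathsf C$ the set that Corollary 3.5 assigns to the game of Lemma 3.2 for $B$.

## 4 The perfect tree theorem without a modulus

The proof of $\mathsf{TC}\le_{\mathrm W}\mathsf{wPTT}_2$ in [KMP, Proposition 8.2(4)] requires noticing that a tree is not pruned. This cannot be done in finite time from the characteristic function of a tree on $\mathbb N$. We show that the reduction itself fails, and that the right benchmark is $\overline{\mathsf C}$.

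**Theorem 4.1.** $\overline{\mathsf C}\le_{\mathrm W}\mathsf{wPTT}_2\le_{\mathrm W}\mathsf{PTT}_2\le_{\mathrm W}\overline{\mathsf C}\times\mathsf C$.

*Proof.* For the first reduction, submit a tree with body $A\times2^{\mathbb N}$. Search for a path through the returned tree node by node, printing zeros while searching. The second reduction is immediate.

For the third, $\mathsf C$ supplies the list by Corollary 3.5. We must also produce a tree, which has to be a perfect subtree of the input $T$ when $[T]$ is uncountable.

*Passing to a binary tree.* As in [CMV], put $c(\sigma)=0^{\sigma(0)}1\,0^{\sigma(1)}1\cdots$ and $S=\{c(\sigma)0^j:\sigma\in T,\ j\in\mathbb N\}$. This is a pruned binary tree. Its paths are the codes of the paths of $T$, together with countably many eventually zero sequences. If $P\subseteq S$ is perfect, then $\{\sigma:c(\sigma)\in P\}$ is a perfect subtree of $T$, because each node of $P$ lies on uncountably many paths of $P$. So it suffices to treat $S$.

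*The two instances.* Let $R$ be the tree of sequences $(F_1,\dots,F_n)$ of finite subsets of $S$ such that, with $F_0=\{\emptyset\}$, each member of $F_i$ has two incompatible extensions in $F_{i+1}$. Then $R$ is ill-founded iff $S$ has a perfect subtree. We give $[R]$ to $\overline{\mathsf C}$.

A *guide* consists of pruned subtrees $S_t\subseteq S$ and numbers $k(t)$, for $t\in R$, with this property: whenever $t'\in R$ extends $t$ by more than $k(t)$ entries, every node of $S_t$ has two incompatible extensions in $S_{t'}$. Being a guide is an arithmetical condition. So $\mathsf C$ finds a guide, provided that one always exists.

If $R$ is ill-founded, let all $S_t$ be the same perfect subtree of $S$, and let $k=0$.

Suppose $R$ is well-founded. Let $D_\alpha$ be the set of $u\in S$ that have two incompatible extensions in $D_\beta$ for every $\beta<\alpha$. These sets are closed under prefixes and decrease with $\alpha$. By induction on rank, the last term of $t\in R$ is contained in $D_{\operatorname{rk}(t)}$. In particular $D_{\operatorname{rk}(\emptyset)}$ contains the root.

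For a limit $\lambda$ we have $D_\lambda=\bigcap_{\beta<\lambda}D_\beta$. A node of $D_\lambda$ has a child in each $D_\beta$ with $\beta<\lambda$, and one of its two children works for cofinally many $\beta$. So $D_\lambda$ is pruned, as is $D_0=S$.

Write $\operatorname{rk}(t)=\lambda_t+k(t)$, with $\lambda_t$ zero or a limit, and put $S_t=D_{\lambda_t}$. If $t'$ extends $t$ by more than $k(t)$ entries, then $\lambda_{t'}<\lambda_t$. So this is a guide.

*Building the subtree.* Let $r$ be the output of $\overline{\mathsf C}$. We maintain a node $t\in R$ and a finite set $L\subseteq S_t$ of strings of equal length, starting with $t=\emptyset$ and $L=\{\emptyset\}$. At each stage we read one more digit of $r$.

- If $r-1$ has shown a prefix $t'\in R$ extending $t$ by more than $k(t)$ entries, replace each member of $L$ by two incompatible extensions in $S_{t'}$. Prolong these within $S_{t'}$ to a common length, and replace $t$ by $t'$.
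- Otherwise, replace each member of $L$ by a child in $S_t$.

Every stage terminates and increases the common length. So we compute the characteristic function of the subtree of $S$ generated by the sets $L$. If $[S]$ is uncountable, then $r-1\in[R]$. The first case then occurs infinitely often, and the subtree is perfect. ∎

Let $\mathsf{WF}_{\mathbb S}$ be the problem of halting on a tree exactly when it is well-founded. We have $\mathsf{WF}_{\mathbb S}\le_{\mathrm W}\mathsf{TC}$: wait for the returned sequence to leave the tree. The next proposition extends the separation of $\mathsf{TC}$ from $\overline{\mathsf C}$ in [BG, §11] to countably many instances.

**Proposition 4.2.** $\mathsf{WF}_{\mathbb S}\nleq_{\mathrm W}\widehat{\overline{\mathsf C}}$.

*Proof.* Suppose a reduction maps $T$ to closed sets $A_j$ and has outer map $K$. Call a finite part of a sequence $(r_j)_j$ *safe* if, for each $j$, its portion of $r_j$ consists of zeros or extends to some $r$ with $r-1\in A_j$. Safety is analytic in $T$, and every safe finite part extends to a solution.

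There is also a solution all of whose finite parts are safe: take $r_j=0^\omega$ whenever $A_j=\emptyset$. So $T$ is well-founded iff $K$ halts on $T$ and some safe finite part. This contradicts (F1). ∎

**Corollary 4.3.** $\mathsf{wPTT}_2^*\equiv_{\mathrm W}\mathsf{PTT}_2^*\equiv_{\mathrm W}\overline{\mathsf C}^{\,*}<_{\mathrm W}\mathsf{TC}^*\equiv_{\mathrm W}\mathsf{Det}^*$, and $\mathsf{TC}\nleq_{\mathrm W}\widehat{\mathsf{PTT}_2}$.

## 5 Finite products

The remaining separations rest on one principle: each question about well-foundedness uses up one coordinate of the oracle. The argument is related to the strictness of the difference hierarchy over the coanalytic sets.

**Definition 5.1.** A problem is a *dichotomy* if there are analytic relations $R^+,R^-$ such that the following holds for every name $q$ of an instance.

- Every $s$ with $R^+(q,s)$ is a solution. We call $q$ *positive* if such an $s$ exists, and *negative* otherwise.
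- If $q$ is negative, then some $s$ satisfies $R^-(q,s)$, and every such $s$ is a solution.

We use the following dichotomies.

| Problem | $R^+$ | $R^-$ |
|---|---|---|
| $\mathsf C$ | never | $s\in A$ |
| $\mathsf{TC}$ | $s\in A$ | always |
| $\mathsf{ITE}$ | $b$ is ill-founded and $x\in A$ | $y\in B$ |
| $\mathsf{Det}$ | $\tau$ is winning | $\sigma$ comes from a point of the set in Corollary 3.5 |
| $\mathsf{wPTT}_2$ | $T'$ is a perfect subtree | $\ell$ comes from a point of the set in Corollary 3.5 |

**Lemma 5.2** (Counting lemma). Let $H,K$ reduce $f$ to a product of $m$ dichotomies. Let $p(\vec T,z)$ depend continuously on trees $\vec T=(T_1,\dots,T_n)$ and on $z\in\mathbb N^{\mathbb N}$. Assume:

1. $H(p(\vec T,z))$ is always a tuple of instances.
2. $p(\vec T,z)$ is an $f$-instance whenever $T_1$ is ill-founded.
3. For each $i$ there is a Borel condition on $(\vec T,z,r)$, read "$r$ certifies $T_i$", which fails whenever $T_i$ is well-founded, and which holds for every solution $r$ whenever $T_1$ and $T_i$ are ill-founded.

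Let $J(\vec T,z)$ be the set of positive coordinates of $H(p(\vec T,z))$. Then:

- **(a)** $|J(\vec T,z)|\ge n$ for some $(\vec T,z)$;
- **(b)** there are well-founded $T_1,\dots,T_n$ with $|J(\vec T,z)|\le m-n$ for all $z$.

*Proof.* A point $(\vec T,z)$ has *type $k$* if exactly $T_1,\dots,T_k$ are ill-founded. Read $\exists^*T$ as "there are well-founded $T$ of arbitrarily large countable rank". Call a set $Y$ *$k$-large* if
$$\exists^*T_n\cdots\exists^*T_{k+1}\ \ \exists\text{ ill-founded }T_1,\dots,T_k\ \ \exists z\ \ (\vec T,z)\in Y.$$
This depends only on the points of $Y$ of type $k$. If a finite union is $k$-large, so is one of its parts. For $k<n$, an analytic $k$-large set is $(k+1)$-large: fix $T_{k+2},\dots,T_n$ and apply (F1) to the possible values of $T_{k+1}$.

Suppose $k<n$ and the points of type $k$ with $J=J_k$ form a $k$-large set $Y$. Let $E$ be the set of $(\vec T,z)$ for which there is a tuple $s$ such that:

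- $s$ satisfies $R^+$ in the coordinates in $J_k$, and $R^-$ in the others;
- $K(p(\vec T,z),s)$ is undefined or does not certify $T_{k+1}$.

The set $E$ is analytic and contains $Y$, so it is $(k+1)$-large. At a point of $E$ of type $k+1$ we have $J\supseteq J_k$. Equality is impossible, since then $s$ would be a solution and $K$ would certify $T_{k+1}$. So for some $J_{k+1}\supsetneq J_k$, the points of type $k+1$ with $J=J_{k+1}$ form a $(k+1)$-large set.

Consequently, if the points of type $0$ with $|J|\ge j$ form a $0$-large set, then some point has $|J|\ge j+n$. Taking $j=0$ gives (a). Taking $j=m-n+1$ shows that the corresponding set is not $0$-large, which gives (b). ∎

**Proposition 5.3.** For every $n\ge1$:
1. $\overline{\mathsf C}^{\,n+1}\nleq_{\mathrm W}\mathsf{TC}^n\times\mathsf C$;
2. $\overline{\mathsf C}^{\,n}\times\mathsf C\nleq_{\mathrm W}\mathsf{ITE}^n$;
3. $\mathsf{wPTT}_2^n\nleq_{\mathrm W}\mathsf{TC}^n$;
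4. $\mathsf{ITE}^n\nleq_{\mathrm W}\mathsf{Det}^n$;
5. $\mathsf{PTT}_2^n\nleq_{\mathrm W}\mathsf{wPTT}_2^n$.

*Proof.* In each case assume a reduction $H,K$ and apply Lemma 5.2. A solution certifies $T_i$ if its $i$-th component exhibits a path of $T_i$ or, in 3 and 5, a perfect subtree of the $i$-th input.

**1.** Use the instances $[T_1],\dots,[T_{n+1}]$. By (a), $n+1$ coordinates can be positive at once. But the coordinate for $\mathsf C$ is never positive.

**2.** Use $[T_1],\dots,[T_n]$ and a nonempty $\Pi^0_1(z)$ set with no point hyperarithmetical in $z$. Take $\vec T$ from (b), and let $z$ code $\vec T$. All the $\mathsf{ITE}$-instances are negative, so they have solutions hyperarithmetical in $z$. Applying $K$ gives a contradiction.

**3.** Let the body of the $i$-th input be the disjoint union of $[T_i]\times2^{\mathbb N}$ and a $\Pi^0_1(z)$ singleton whose point is not $z$-computable. Take $\vec T$ from (b), and let $z$ code $\vec T$. All the $\mathsf{TC}$-instances are empty, so $K$ produces a $z$-computable solution. But this solution must list the point of the singleton.

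**4.** Let $B_z$ be the closed set named by $z$. Use $(T_1,[T_1],B_z)$ as the first input, and $(T_i,[T_i],\{0^\omega\})$ as the others. Since $H$ produces open sets, we may take it to be total. So hypothesis 1 of the lemma holds even when the first input is outside the domain of $\mathsf{ITE}$.

By (b) there are well-founded $\vec T$ such that Player 1 wins all $n$ games, for every $z$. The closed sets of Corollary 3.5 are then singletons for every $z$. Their points are functions of $z$ with closed graphs, and hence are Borel. Composing with $K$, and using a default value where $K$ is undefined, gives a total Borel function $G$ with $G(z)\in B_z$ whenever $B_z$ is a singleton.

No such $G$ exists. Let $X\subseteq\mathbb N^{\mathbb N}$ be Borel. Both $X$ and its complement are injective continuous images of closed sets. So there is a closed subset of $\mathbb N^{\mathbb N}\times\mathbb N^{\mathbb N}$ whose section at each $q$ is a single point with first digit $\chi_X(q)$. Hence $X$ is a continuous preimage of the fixed Borel set $\{z:G(z)(0)=1\}$, and the Borel hierarchy would collapse.

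**5.** First use trees with bodies $[T_i]\times2^{\mathbb N}$. By (a) there is an input $p^*$ for which all $n$ trees in $H(p^*)$ have perfect subtrees $P_1,\dots,P_n$. Give $K$ these subtrees, with weak lists all of whose entries are $0^\omega$. After reading finitely much, $K$ prints the first digit $d$ of its first list.

Now use inputs that agree with the part of $p^*$ that was read. To form the $i$-th tree, keep only the nodes seen to be present, and their prefixes. Above a fresh child of the root, attach a tree with body $[T_i]\times2^{\mathbb N}$. In the first tree add $d$ further isolated paths.

By (b), for some well-founded $\vec T$ all the target trees have countably many paths. Give $K$ the trees $P_j$, with correct weak lists preceded by sufficiently many dummy entries. This is a solution, and $K$ again prints $d$. But the first input has exactly $d$ paths, so the correct digit is $d+1$. ∎

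The inequality $\mathsf{wPTT}_2<_{\mathrm W}\mathsf{PTT}_2$ is stated in [KMP, Corollary 7.19], by a route that also relies on detecting leaves. Part 5 proves it independently.

*Proof of Theorem 1.2.* The reductions follow from (1), Theorems 1.1 and 4.1, $\mathsf C\le_{\mathrm W}\overline{\mathsf C}\le_{\mathrm W}\mathsf{TC}$, and $\mathsf C\times\mathsf C\equiv_{\mathrm W}\mathsf C$.

By Proposition 4.2, nothing in the upper chain reduces to anything in the lower chain. Parts 1–3 of Proposition 5.3 show that no member of the lower chain reduces to an earlier member of the upper chain than the stated reductions provide. They also give three of the four strict inequalities in each chain. Parts 4 and 5 give the remaining two. ∎

## 6 The open Ramsey theorem

We prove Theorem 1.3 through four propositions. They use two constructions, the first of which goes back to Solovay [So] and is also used in [MV].

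### 6.1 Coding closed sets

**Lemma 6.1.** From closed sets $(A_{ab})_{a<b}$ one can compute an open set $P$ such that:

- if $X$ lands in $P$, then $A_{ab}=\emptyset$ for all $a<b$ in $X$;
- if $X$ avoids $P$, then for all $a<b$ in $X$ the set $A_{ab}$ has a point, which can be found arithmetically from $X$ and the input.

*Proof.* Put $\{a<b<y_0<y_1<\cdots\}$ in $P$ iff no $x\in A_{ab}$ satisfies $x(i)\le y_i$ for all $i$. This set is effectively open by compactness.

If $a<b$ are in $X$ and $A_{ab}\neq\emptyset$, then a sufficiently sparse subset of $X$ starting with $a,b$ lies outside $P$. If $X$ avoids $P$, then $X$ bounds a point of $A_{ab}$, and we take the leftmost point below this bound. ∎

Taking $A_{ab}=[T]$ for all $a<b$ gives an open set that contains a given homogeneous set iff $T$ is well-founded. Thus $\mathsf{WF}_{\mathbb S}\le_{\mathrm W}\mathsf{RT}$, as is implicit in [MV].

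**Proposition 6.2.** $\mathsf{OT}\le^{\mathrm a}_{\mathrm W}\mathsf{RT}$.

*Proof.* Given $A$, let $A_{ab}$ be the disjoint union of $A^{\ne}$ and $\{x\in A:\exists i<a\ x(i)>b\}$. Let $X$ be homogeneous for the resulting open set.

Suppose $A=\{y\}$. For each $a$, the set $A_{ab}$ is empty for large $b$, so $X$ lands. Hence $y(i)\le b$ whenever $i<a<b$ and $a,b\in X$. This bound lets us find $y$ arithmetically.

Suppose $|A|\ge2$. Then $X$ avoids. Take $a<b$ in $X$ and find a point of $A_{ab}$. If it is not a witness, it is some $x\in A$. In that case take $b'\in X$ above $b,x(0),\dots,x(a-1)$, and find a point of $A_{ab'}$. This is a witness, or a point of $A$ different from $x$. ∎

### 6.2 Upper bounds

The second construction is a variant of Avigad's recursion [Av]. Let $P$ be generated by a decidable set $V$ of nonempty increasing strings, closed under end-extension. Let $T$ be the tree of increasing strings with no subsequence in $V$. Its paths are the sets avoiding $P$. Let $L$ be its Kleene–Brouwer order.

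By arithmetical recursion on $a\in L$ define:

- $V_{<a}=V\cup\bigcup_{b<_La}V_b$;
- an infinite set $Z_a$, almost contained in each $Z_b$ with $b<_La$, and such that for each $\sigma$ the set $\{n:\sigma n\in V_{<a}\}$ contains almost all or almost none of $Z_a$;
- $V_a=V_{<a}\cup\{\sigma:\sigma n\in V_{<a}\text{ for almost all }n\in Z_a\}$.

When the earlier $Z_b$ are infinite and almost decreasing, $Z_a$ can be chosen arithmetically, by taking a diagonal intersection and then a cohesive subset. Otherwise use a default value.

Call a hierarchy on $L_{\le a}$ *successful* if:

- its sets $Z_b$ have the stated properties;
- $\emptyset\in V_a\setminus V_{<a}$;
- each $\sigma\in V_a\setminus V$ has a *level*, that is, a $b\le_La$ with $\sigma\in V_b\setminus V_{<b}$.

If $T$ is well-founded, a successful hierarchy exists. To see this, we show by induction along $L$ that each $a\in T$ has a subsequence in $V_a$. If not, then for almost all $n\in Z_a$ the string $an$ has no subsequence in $V_{<a}$. So $an\in T$ and $an<_La$, and $an$ contradicts the induction hypothesis. For the root this gives $\emptyset\in V_a$ for some $a$, and we stop at the least such $a$.

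Given a successful hierarchy on $L_{\le a}$, we can compute $n_0<n_1<\cdots$ in $Z_a$ satisfying
$$\sigma n_k\in V_{<b}\quad\text{whenever $\sigma$ is a subsequence of $(n_0,\dots,n_{k-1})$ of level $b$.}\tag{2}$$
Indeed, at each step almost all members of $Z_a$ qualify. Along any infinite subset of $\{n_k\}$ the levels then decrease until $V$ is reached. So **if $L_{\le a}$ is well-ordered, every sequence satisfying (2) lands in $P$.**

**Proposition 6.3.** $\mathsf{RT}\le^{\mathrm a}_{\mathrm W}\mathsf{OT}$ and $\mathsf{RT}\le_{\mathrm W}\mathsf{TC}\times\mathsf C$.

We make no claim of priority for the second reduction.

*Proof.* For the first reduction, apply Lemma 3.3(2) to $L$. We can check arithmetically whether we obtain an infinite descending sequence. If so, it yields a path of $T$ arithmetically. If not, $L$ is well-ordered, and its hierarchy yields a landing set.

For the second, use $\mathsf C$ to find either a path of $T$, which we output, or some $a$ with a successful hierarchy $v$ on $L_{\le a}$. In parallel, give $\mathsf{TC}$ the closed set $E$ of families $(x_b)_{b\in L}$ in which each $x_b$ is one of the following:

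- an infinite descending sequence starting at $b$;
- a hierarchy on $L_{\le b}$ with $\emptyset\notin V_b$.

Let $x$ be the answer, and suppose $\mathsf C$ returned $(a,v)$.

If $x\in E$, we can compute an infinite sequence $a=a_0>_La_1>_L\cdots$. Either $x_a$ is such a sequence, or it is a hierarchy differing from $v$ at $a$ and Lemma 3.3(1) applies.

If $x\notin E$, we see this in finite time. In that case $E=\emptyset$, so for some $b$ the order $L_{\le b}$ is well-ordered and its unique hierarchy has $\emptyset\in V_b$. As $\emptyset\notin V_{<a}$ in $v$, we get $a\le_Lb$. So $L_{\le a}$ is well-ordered.

We now choose the $n_k$ subject to (2). Before choosing $n_k$, wait until a new $a_{k+1}<_La_k$ is produced or $x\notin E$ is seen. As long as the latter has not happened, require also that no subsequence of $(n_0,\dots,n_k)$ lies in $V_{<a_{k+1}}$.

This extra requirement can be met. Inductively, the earlier subsequences lie outside $V_{<a_k}\supseteq V_{a_{k+1}}$, so almost all members of $Z_a$ qualify. If $x\in E$, no subsequence ever enters $V$, and the output avoids $P$. If $x\notin E$, the output lands in $P$. ∎

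### 6.3 Non-reductions

Marcone and Osso [MO] used the fact that homogeneous sets can be found inside every infinite set to show that the hyperjump does not reduce to Borel Ramsey theorems. We apply the same fact to a separation problem, one bit at a time.

**Proposition 6.4.** $\mathsf C\nleq_{\mathrm W}\widehat{\mathsf{RT}}$.

*Proof.* Fix disjoint $\Pi^1_1$ subsets of $\mathbb N$ with no hyperarithmetical separator. Their separators form a nonempty $\Sigma^1_1$ set. So a reduction gives computable open sets $P_j$ whose homogeneous sets together compute a separator, uniformly.

By diagonalization, every infinite set has an infinite subset $Y$ such that, for all $j$, the set $Y$ without its first $j$ elements is homogeneous for $P_j$. Hence there is a Turing functional $\Phi$ such that every infinite set has an infinite subset $Y$ for which $\Phi^Y$ is a separator.

Fix $n$. No infinite set avoids the open set $\{Y:\Phi^Y(n){\downarrow}\in\{0,1\}\}$. Applying both parts of (F4), we obtain $i<2$ such that
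$$\exists Z\in\mathrm{HYP}\cap[\mathbb N]^{\mathbb N}\ \ \forall Y\in[Z]^{\mathbb N}\ \ \Phi^Y(n)=i.$$
This relation between $n$ and $i$ is $\Pi^1_1$ by Kleene's quantification theorem. So it is uniformized by a total $\Pi^1_1$, hence hyperarithmetical, function $i(n)$. Each $i(n)$ is the value at $n$ of some separator, so $n\mapsto i(n)$ is itself a separator. This is a contradiction. ∎

In particular the restriction $\mathsf{wFindHS}_{\boldsymbol\Pi^0_1}$ of $\mathsf{RT}$ is strictly below $\mathsf C$, which was also left open in [MV].

**Proposition 6.5.** $\mathsf{RT}^n\nleq_{\mathrm W}\mathsf{ITE}^n$ for every $n\ge1$.

*Proof.* Assume a reduction, and let $P_z$ be the open set named by $z$.

*Step 1: one coordinate suffices.* We obtain a Borel map from $z$ to an $\mathsf{ITE}$-instance $(b_z,A_z,B_z)$, and functionals $K_z$ computable from a parameter Borel in $z$, such that $K_z(x,y)$ is homogeneous for $P_z$ for every solution $(x,y)$. For $n=1$ this is the assumption.

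For $n>1$, use $P_z$ as the first input. Use the open sets following Lemma 6.1, for $n-1$ trees, as the other inputs; a set outside such an open set certifies its tree. Lemma 5.2(b) fixes these trees so that at most one coordinate is positive, for every $z$.

By Lusin separation there is a Borel function $j(z)$ such that all coordinates other than $j(z)$ are negative. The points of their singletons depend on $z$ in a Borel way, and we build them into $K_z$.

*Step 2: a category argument.* For $c\in2^{\mathbb N}$ define:

- $\alpha(z,c)$: the tree $b_z$ is ill-founded, and there is $x\in A_z$ such that for no $y$ does $K_z(x,y)$ print two numbers of different $c$-colours;
- $\beta(z,c)$: there is $y$ such that for no $x$ does $K_z(x,y)$ print two numbers of different $c$-colours.

The inner quantifiers concern finite computations, so both relations are analytic. We claim that for each $z$, one of the sets $\{c:\alpha(z,c)\}$ and $\{c:\beta(z,c)\}$ is meager.

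Suppose not. Let $X_s$ be the set of $c$ satisfying $\alpha$ with some $x\sqsupset s$, and define $Y_s$ likewise from $\beta$. Since $X_s=\bigcup_iX_{si}$ and $Y_s=\bigcup_iY_{si}$, there are $x^*,y^*$ such that all $X_{x^*\restriction k}$ and $Y_{y^*\restriction k}$ are nonmeager. As $A_z$ is closed, $x^*\in A_z$. So $K_z(x^*,y^*)$ prints a first number $a$, after reading $k$ digits, say.

The analytic sets $X_{x^*\restriction k}$ and $Y_{y^*\restriction k}$ are comeager in cylinders $[u]$ and $[v]$, of a common length $N>a$. By keeping or flipping all bits from position $N$ on, we obtain a homeomorphism $\varphi:[u]\to[v]$ with
$$c(i)=c(a)\iff\varphi(c)(i)\ne\varphi(c)(a)\qquad(i\ge N).$$
Choose $c\in X_{x^*\restriction k}\cap[u]$ with $\varphi(c)\in Y_{y^*\restriction k}$, and take corresponding $x$ and $y$. Then $(x,y)$ is a solution. So $K_z(x,y)$ is an infinite set containing $a$ that is monochromatic for both $c$ and $\varphi(c)$. This is impossible, and the claim follows.

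By (F3) there are Borel functions $\varepsilon(z)\in\{+,-\}$ and $c_z\in2^{\mathbb N}$ such that $\alpha(z,c_z)$ fails if $\varepsilon(z)=+$, and $\beta(z,c_z)$ fails if $\varepsilon(z)=-$.

*Step 3: a fixed point.* For a tree $T$ and $a<b$, consider the condition
$$\begin{cases}c_z(a)=c_z(b)\ \text{ and }\ T\text{ is ill-founded}&\text{if }\varepsilon(z)=+,\\ c_z(a)\ne c_z(b)\ \text{ or }\ T\text{ is ill-founded}&\text{if }\varepsilon(z)=-.\end{cases}$$
It is analytic in $(z,T)$. So it is equivalent to the nonemptiness of a closed set $A_{ab}$ whose name depends continuously on $(z,T)$. Let $Q(z,T)$ be the open set given by Lemma 6.1.

There is a continuous map $T\mapsto z=z(T)$ with $P_z=Q(z,T)$. To build it, let each digit of $z$ enumerate, with fair scheduling, a basic set that the earlier digits of $z$ and $T$ have already put into $Q(z,T)$, or else pause.

Let $z=z(T)$, and let $X$ be homogeneous for $P_z$. An infinite set contains two numbers of the same colour. Checking the four cases with Lemma 6.1 therefore gives:

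- $X\in P_z$ iff $T$ is well-founded.
- If $\varepsilon(z)=+$ and $T$ is ill-founded, or $\varepsilon(z)=-$ and $T$ is well-founded, then $X$ is $c_z$-monochromatic.

If $\varepsilon(z)=+$ and $T$ is ill-founded, the $\mathsf{ITE}$-instance is negative, since otherwise any $x\in A_z$ would establish $\alpha(z,c_z)$. If $\varepsilon(z)=-$ and $T$ is well-founded, the instance is positive, since otherwise the point of $B_z$ would establish $\beta(z,c_z)$.

It follows that $T$ is well-founded iff one of the following holds:

- $b_z$ is ill-founded, and $K_z(x,0^\omega)\in P_z$ for some $x\in A_z$;
- $\varepsilon(z)=+$, and $K_z(0^\omega,y)$ is defined and lies in $P_z$ for some $y\in B_z$.

Both conditions are analytic in $T$, which contradicts (F1). ∎

*Proof of Theorem 1.3.* A modulus is arithmetical in a perfect tree, and a list is arithmetical in a weak list. So part 1 follows from Theorem 1.1 and Propositions 6.2 and 6.3. Part 2 is Proposition 6.4.

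For part 3, Proposition 6.3 gives $\mathsf{RT}^n\le_{\mathrm W}\mathsf{TC}^n\times\mathsf C$. Conversely, suppose $\mathsf{RT}^n\le_{\mathrm W}g$. Then $g$ is not in the lower chain, by Proposition 4.2 and $\mathsf{WF}_{\mathbb S}\le_{\mathrm W}\mathsf{RT}$. A member of the upper chain that is not above $\mathsf{TC}^n\times\mathsf C$ is below $\mathsf{ITE}^n$, and Proposition 6.5 excludes this. ∎

## 7 Open questions and discussion

It was suggested in [KMP, §9] that other equivalents of $\mathrm{ATR}_0$, the open Ramsey theorem among them, would behave like a disjunction of $\mathsf C$ and $\mathsf{UC}$. For computable reductions this is not so: $\mathsf{RT}$ is neither above $\mathsf C$ nor below $\mathsf{ITE}$.

For arithmetic reductions the three theorems do share a degree, and it is that of $\mathsf{OT}$. This degree is still strictly below $\mathsf{ITE}$, because the proof of Proposition 5.3(4) uses only that $H$ and $K$ are Borel. This makes $\mathsf{OT}$ a natural candidate for a two-sided analogue of $\mathrm{ATR}_0$.

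**Question 7.1.** Is there a natural two-sided equivalent of $\mathrm{ATR}_0$ whose arithmetic Weihrauch degree lies strictly between those of $\mathsf{OT}$ and $\mathsf{ITE}$?

**Question 7.2.** Suppose the subtree returned by $\mathsf{PTT}_2$ comes with its set of leaves, but with no modulus. Is the resulting problem Weihrauch equivalent to $\mathsf{Det}$?
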